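\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\Ot}{\widetilde{\mathrm{O}}}
\begin{document}
\title{On the Weierstrass Coefficients of the Vinberg Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clingher, Malmendier and Williams showed that, for K3 surfaces with transcendental lattice $H\oplus H\oplus D_8(-1)$ or $H\oplus H\oplus A_7(-1)$, the coefficients of a distinguished Weierstrass equation generate a ring of orthogonal modular forms. We give one short proof for both lattices. An elementary lower bound for the volume of the holomorphic two-form shows that the coefficients have no common zero on the Baily--Borel compactification, and generation follows. The proof needs no machine computation and no prior knowledge of the structure of the rings.
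\end{abstract}
\maketitle

\section{Introduction}
Let $\Lambda$ be the K3 lattice, let $T\subset\Lambda$ be a primitive sublattice of signature $(2,n)$ with $n\ge3$, and put $S=T^\perp$. The periods of $S$-polarized K3 surfaces with a chosen holomorphic two-form lie in a connected component $\cA$ of the cone
\[
\{Z\in T\otimes\C \colon\ Z\cdot Z=0,\ Z\cdot\overline Z>0\}.
\]
We write $\Op(T)$ for the group of isometries of $T$ preserving $\cA$, and $\Ot(T)$ for the subgroup acting trivially on $T^\vee/T$. Given $\Gamma\le\Op(T)$ of finite index, a modular form of weight $k$ is a $\Gamma$-invariant holomorphic function $F$ on $\cA$ with $F(\lambda Z)=\lambda^{-k}F(Z)$. These forms span a graded ring $M(\Gamma)$. A point $Z\in\cA$ is \emph{general} if no nonzero vector of $T$ is orthogonal to it. Equivalently, its K3 surface has N\'eron--Severi lattice $S$, and we then call the surface general as well.

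This article concerns $T=H\oplus H\oplus L(-1)$, where $H$ is the hyperbolic plane and $L$ is $D_8$ or $A_7$. The associated rings of modular forms are free, by work of Vinberg \cite{Vin10,Vin18} for $D_8$ and of Wang and Williams \cite{WW} for both lattices. Clingher, Malmendier and Williams \cite{CMW} found Weierstrass equations whose coefficients are generators; see also their sequel \cite{CMW2}. They compute N\'eron--Severi lattices, multiplicities of frames, and, for $D_8$, the locus of equations that do not define K3 surfaces. They then identify the coefficients along the chain $A_1\subset\dots\subset A_7\subset D_8$ by comparison with Borcherds products.

There is also a standard geometric route to such statements, going back to Looijenga \cite{Loo} and followed in \cite{Vin10,HU,NU}. One determines which equations have only rational double points, polarizes all of them, proves that the period map is an isomorphism on this locus, and extends functions across its complement.

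Here we work in the other direction, from periods to equations. We need not know which equations define K3 surfaces or what their Picard lattices are, and we check injectivity only at general points. One inequality replaces the study of degenerations: if the coefficients of $y^2=P(u,x)$ are small, then the volume of the form $du\wedge dx/y$ is not small. The use of this integral to control a period map near degenerate fibers is familiar from Looijenga and Swierstra \cite{LS}; we need only a crude lower bound for it. The two normal forms and the shift relating them come from \cite{CMW}. Our last step, that a finite birational map onto a normal variety is an isomorphism, is a classical way of determining rings of modular forms.

\section*{Statement of results}
We give a new proof of the following result, which is \cite[Theorem~1.1]{CMW}.

\begin{theorem}\label{thm:main}
Consider either of the following cases.
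\begin{enumerate}[label=(\roman*),wide,labelindent=0pt,itemsep=4pt]
\item $T=H\oplus H\oplus D_8(-1)$ and $\Gamma=\Op(T)$, with the equation
\begin{equation}\label{eq:D}
\begin{split}
y^2=x^3&+(u^3+F_4u+F_6)x^2+(G_8u^2+G_{10}u+G_{12})x\\
&+H_8u^5+H_{10}u^4+H_{12}u^3+H_{14}u^2+H_{16}u+H_{18}.
\end{split}
\end{equation}
\item $T=H\oplus H\oplus A_7(-1)$ and $\Gamma=\Ot(T)$, with the equation
\begin{equation}\label{eq:A}
\begin{split}
y^2=x^3&+(u^3+f_4u+f_6)x^2+(g_4u^4+g_6u^3+g_8u^2+g_{10}u+g_{12})x\\
&+(h_5u^2+h_7u+h_9)^2.
\end{split}
\end{equation}
\end{enumerate}
Up to automorphism, every general $S$-polarized K3 surface has exactly one Jacobian elliptic fibration with an equation of the given form. When the equation is normalized so that $du\wedge dx/y$ has period $Z$, its coefficients are modular forms for $\Gamma$ whose weights are their subscripts, and they freely generate $M(\Gamma)$.
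\end{theorem}

In case (ii) the polarization fixes the sign of $h=h_5u^2+h_7u+h_9$; see Lemma~\ref{lem:section}. The group in case (i) is also called $\Gamma_{D_8}$ in \cite{CMW}, whereas in the notation of \cite{WW} one has $\Op(T)=\Gamma_{C_8}$ and $\Ot(T)=\Gamma_{D_8}$. We treat the smaller group too.

\begin{theorem}\label{thm:kernel}
In case \textup{(i)}, $H_8=-G_4^2$ for a modular form $G_4$ of weight $4$ for $\Ot(T)$. Replacing $H_8$ by $G_4$ gives free generators of $M(\Ot(T))$.
\end{theorem}

The freeness of these rings is a conclusion of our argument and is not assumed. The computations in \cite{CMW} give additional information, namely explicit formulas for the coefficients in terms of Gritsenko lifts. We neither use nor rederive those formulas.

\section{The elliptic fibrations}
\subsection{Background on Jacobian elliptic K3 surfaces}\label{ssec:facts}
We use the following standard facts; see \cite{SS} and \cite[IV.9]{Sil}. Let $\cX$ be a K3 surface with an elliptic fibration, fiber class $f$, and zero section $\sigma$ of class $s$. The orthogonal complement of $f$ and $s$ in $\mathrm{NS}(\cX)$, the \emph{frame}, is negative definite. The \emph{norm} of a vector $v$ in a negative definite space will mean $-v^2$. Let $R$ be the root sublattice of the frame. The fiber components disjoint from $\sigma$ form a system of simple roots, the irreducible summands of $R$ correspond to the reducible fibers, and the vertical classes form $\Z f\oplus R$. A section is determined by its class modulo $R$. The Weyl group $W$ of $R$ preserves each summand and acts trivially on $H^2(\cX,\Z)/R$.

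A summand $D_m$ corresponds to a fiber of type $I^*_{m-4}$. For a minimal equation $y^2=\xi^3+p\xi+q$ and $m>4$, this type occurs exactly where $p$, $q$ and $4p^3+27q^2$ vanish to orders $2$, $3$ and $m+2$. Such a fiber has four components of multiplicity one: the identity component, the \emph{near} component, and two \emph{far} components. The projection of the class of a section to $D_m\otimes\Q$ has norm $0$, $1$ or $m/4$, according to which of these it meets.

Now fix $f,s\in\Lambda$ with $f^2=0$, $s^2=-2$ and $f\cdot s=1$. Let $Z\in\Lambda\otimes\C$ be orthogonal to both, with $Z\cdot Z=0$ and $Z\cdot\overline Z>0$. A \emph{model} of $Z$ is a Jacobian elliptic K3 surface $\cX$ with a two-form $\omega$ and a marking $H^2(\cX,\Z)\cong\Lambda$ under which the fiber, the zero section and $\omega$ have classes $f$, $s$ and $Z$. Note that $R\subset\Lambda$ and $W$ depend only on $Z$. The surjectivity of the period map and the global Torelli theorem \cite[Chapters 7 and 8]{Huy} give:
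\begin{enumerate}[label=(T\arabic*)]
\item Every such $Z$ has a model.
\item Any two models of $Z$ are related by an isomorphism that acts on $\Lambda$ as an element of $W$. In particular, it respects the fibrations, zero sections and two-forms.
\end{enumerate}
To pass from the usual statements to these, change the marking by reflections and a sign so that $s+3f$ is nef. The algebraic $(-2)$-classes orthogonal to $s+3f$ are exactly the roots of $R$. Since $f$ and $s$ have degree one against $s+3f$, each is the class of one irreducible curve plus curves in $R$. Hence $f$ is nef and $s$ is irreducible, which gives (T1). The Weyl chambers whose closures contain $s+3f$ form one $W$-orbit, which gives (T2).

\subsection{The lattices of the two families}\label{ssec:lattices}
Let $e_1,\dots,e_{16}$ be the standard basis of $\Q^{16}$, and put $\kappa=\frac12\sum e_i$ and $D_{16}^+=D_{16}+\Z\kappa$. We take
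\[
\Lambda=H\oplus H\oplus H\oplus D_{16}^+(-1),
\]
with $f,s$ a basis of the first copy of $H$. Sublattices of $D_{16}^+$ are regarded as sublattices of $\Lambda$. Let $D$ be the standard $D_8$ on the first eight coordinates, and let $L$ be the standard $D_8$ or $A_7$ on the last eight. Both are primitive. Then $T=H\oplus H\oplus L(-1)$ has complement $S=H\oplus K(-1)$, where
\[
K=D\ \text{ in case (i)},\qquad K=D+\Z\kappa\ \text{ in case (ii)}.
\]
In both cases the roots of $K$ are those of $D$. The primitive embedding of $T$ in $\Lambda$ is unique up to isometry \cite[Theorem~1.14.4]{Nik}, so this choice loses nothing.

In both cases the discriminant form of $T$ has exactly one nontrivial automorphism. For $D_8$ it exchanges the two spinor classes. For $A_7$ it is $-1$, because $\frac78m^2\equiv\frac78 \pmod 2$ forces $m\equiv\pm1\pmod 8$. It is induced by an isometry $\iota$ of $\Lambda$ that fixes $H^{\oplus3}$ pointwise and preserves $D$, $K$ and $L$: change the signs of $e_1$ and $e_{16}$ in case (i), and of all $e_i$ in case (ii). Recall also from \cite[\S\S1.5--1.6]{Nik} that $S^\vee/S\cong T^\vee/T$ canonically, and that an isometry of $S$ or $T$ acting trivially on this group extends to $\Lambda$ by the identity on the other lattice.

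\begin{lemma}\label{lem:fiber}
In a model of any $Z\in\cA$, the lattice $D$ lies in a summand $D_m$ of $R$ with $m\ge8$.
\end{lemma}
\begin{proof}
The root system of $D$ is irreducible, so it lies in one summand, of rank at least $8$. This summand is not of type $A$, since root subsystems of $A_m$ are sums of systems of type $A$. It is not $E_8$, since $D$ is primitive of rank $8$.
\end{proof}
We call the corresponding fiber the \emph{distinguished fiber}. A \emph{far section} is a section that is disjoint from $\sigma$ and meets a far component of this fiber.

\begin{lemma}\label{lem:section}
In case \textup{(ii)}, a model of any $Z\in\cA$ has a unique section $\tau$ whose class is $s+2f+w\kappa$ for some $w\in W$. It is a far section.
\end{lemma}
\begin{proof}
Uniqueness holds because $w\kappa\equiv\kappa \pmod R$.

We first show that $\kappa\notin R$. The orthogonal projection of $\Lambda$ to $D\otimes\Q=\Q^8$ lies in $\Z^8\cup(\Z+\frac12)^8$. A root of $R$ either lies in $D$ or, by primitivity, has a projection of norm less than $2$. In both cases its projection lies in $\Z^8$. But $\kappa$ projects to $(\frac12,\dots,\frac12)$.

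Choose $w\in W$ so that $w\kappa$ pairs nonnegatively with all simple roots, and put $C=s+2f+w\kappa$. Then $C^2=-2$, $C\cdot f=1$ and $C\cdot s=0$. By Riemann--Roch, $C$ is the class of $\tau+V$, with $\tau$ a section and $V$ an effective vertical divisor. If $\tau=\sigma$, then $w\kappa$ is a vertical class in the frame and so lies in $R$, which we have excluded. Thus $\tau\cdot\sigma$ and $V\cdot\sigma$ are nonnegative with sum zero, and both vanish. So $V$ is a sum of simple roots, and $C\cdot V\ge0$. Now $(C-V)^2=-2$ gives $V^2=2\,C\cdot V\ge0$, whence $V=0$.

Finally, the projections of $C$ and of $\kappa$ to $D_m\otimes\Q$ have the same norm. This norm is at least $2$, since $D\subset D_m$. Hence $\tau$ meets a far component.
\end{proof}

\subsection{Weierstrass models for the two families}
In the next proposition, far sections are taken with respect to the chosen fiber.

\begin{proposition}\label{prop:normal}
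Let $\cX$ be a Jacobian elliptic K3 surface with a chosen fiber and a two-form $\omega\ne0$. Consider Weierstrass coordinates $(u,x,y)$ for which that fiber lies at $u=\infty$ and $\omega=du\wedge dx/y$.
\begin{enumerate}[label=(\alph*)]
\item Coordinates with an equation \eqref{eq:D} exist if and only if the fiber has type $I_r^*$ with $r\ge4$. They are then unique.
\item A substitution $x\mapsto x+x_0(u)$ with $\deg x_0\le1$ turns any equation \eqref{eq:A} into an equation \eqref{eq:D}, and $(0,h)$ is a far section. Conversely, if $(x_0,y_0)$ is a far section of \eqref{eq:D}, then $x\mapsto x+x_0$ gives an equation \eqref{eq:A} with $h=y_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose an affine coordinate $u$ with the fiber at infinity. There is a unique equation $y^2=\xi^3+p(u)\xi+q(u)$ with $\omega=du\wedge d\xi/y$, and $p,q$ are polynomials of degrees at most $8$ and $12$. The condition on the fiber says that
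\begin{equation}\label{eq:deg}
\deg p=6,\qquad \deg q=9,\qquad \deg(4p^3+27q^2)\le14.
\end{equation}
If it holds, the leading coefficients of $p$ and $q$ are $-\alpha^2/3$ and $2\alpha^3/27$ for a unique $\alpha\ne0$. There is a unique cubic $a=\alpha u^3+\cdots$ such that $b=p+a^2/3$ has degree at most $2$. Setting $\xi=x+a/3$ gives
\[
y^2=x^3+ax^2+bx+c,\qquad c=q+\tfrac13ap+\tfrac1{27}a^3,\qquad \deg c\le8.
\]
In the identity
\begin{equation}\label{eq:disc}
4p^3+27q^2=c\,(4a^3-18ab+27c)+b^2(4b-a^2),
\end{equation}
the factor multiplying $c$ has degree $9$ and the last term has degree at most $10$. Hence $\deg c\le5$.

The only choice made was that of $u$. The change $(u,x,y)\mapsto(\lambda u+\mu,\lambda^2x,\lambda^3y)$ preserves $\omega$ and replaces $\alpha$ by $\alpha/\lambda$. So exactly one choice of $u$ makes $a$ monic with no quadratic term, and this gives \eqref{eq:D}. Conversely, any equation \eqref{eq:D} satisfies \eqref{eq:deg}, by \eqref{eq:disc}, and is recovered from its short form by the steps above. This proves the converse and the uniqueness.

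(b) For the first claim take $x_0=-(g_4u+g_6)/2$. For the other claims it suffices to show that the far sections of \eqref{eq:D} are exactly its polynomial solutions $(x_0,y_0)$ with $\deg x_0\le1$ and $\deg y_0\le2$.

The sections disjoint from $\sigma$ are the polynomial solutions with $\deg x_0\le4$ and $\deg y_0\le6$. In the coordinates $t=1/u$, $\hat x=t^4x$, $\hat y=t^6y$, the equation reads
\begin{equation}\label{eq:tate}
\hat y^2=\hat x^3+\bigl(t+O(t^3)\bigr)\hat x^2+O(t^6)\,\hat x+H_8t^7+O(t^8).
\end{equation}
By Tate's algorithm \cite[IV.9]{Sil}, such a section misses the identity component exactly when $\hat x$ vanishes at $t=0$. The value of $\hat x/t$ there is then a root of $z^3+z^2$. The simple root corresponds to the near component, and the double root to the far ones. So the section is far if and only if $\deg x_0\le2$. If $\deg x_0=2$, then $y_0^2$ has degree $7$, which is impossible. If $\deg x_0\le1$, then $\deg y_0^2\le5$, so $\deg y_0\le2$.
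\end{proof}

\begin{proposition}\label{prop:unique}
Up to automorphism, a general $S$-polarized K3 surface $\cX$ has exactly one Jacobian elliptic fibration with an equation \eqref{eq:D} in case \textup{(i)}, or \eqref{eq:A} in case \textup{(ii)}.
\end{proposition}
\begin{proof}
We may regard $\cX$ as a model of a general $Z\in\cA$. Existence follows from Lemmas~\ref{lem:fiber} and~\ref{lem:section} and Proposition~\ref{prop:normal}.

By Proposition~\ref{prop:normal}, any fibration of the stated form provides the following classes: the fiber, the zero section, the eight curves in the $D_8$-subdiagram of the Dynkin diagram at infinity, and in case (ii) a far section. Suitably ordered, they have an intersection matrix that does not depend on the fibration. For the fibration of the model they form a basis of $S$, because $R=D$. A second fibration therefore gives an isometric embedding $\gamma\colon S\to\mathrm{NS}(\cX)=S$ taking $f,s$ to its fiber and zero section. Comparing determinants shows that $\gamma$ is onto.

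After replacing $\gamma$ by $\gamma\iota$ if necessary, it acts trivially on $S^\vee/S$, and so extends by the identity on $T$. Changing the marking by $\gamma^{-1}$ makes the second fibration another model of $Z$. Now (T2) gives the required automorphism.
\end{proof}

\section{Orthogonal modular forms}
In this section $T$ is any even lattice of signature $(2,n)$ with $n\ge3$, and $\Gamma\le\Op(T)$ is any subgroup of finite index.

\subsection{The Baily--Borel compactification}
We use two general facts; see \cite{BB}, and \cite{Ma} for Fourier expansions and the Siegel operator.
\begin{enumerate}[label=(B\arabic*)]
\item $M(\Gamma)$ is a finitely generated graded domain whose part of weight zero is $\C$. The variety $\operatorname{Proj}M(\Gamma)$ has dimension $n$. It is the disjoint union of $\Gamma\backslash\cA/\C^\times$ and a Zariski closed boundary of dimension at most one.
\item For every point $\mathfrak p$ of $\operatorname{Proj}M(\Gamma)$ there is a path $Z(t)\in\cA$, $t>0$, polynomial in $t$, such that $F(Z(t))=O(e^{-2\pi t})$ as $t\to\infty$ for every modular form $F$ vanishing at $\mathfrak p$.
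\end{enumerate}
For an interior point the path in (B2) is constant. For a boundary point, (B2) is the usual description of boundary values. In tube domain coordinates $z$ at a suitable cusp, $Z$ is a quadratic polynomial in $z$, and $F=\sum_\ell c(\ell)e^{2\pi i\,\ell\cdot z}$ with $\ell$ running over lattice vectors in the closed positive cone. The point $\mathfrak p$ is the limit of a ray $z_0+itv$, where $v$ lies in the closed positive cone and pairs integrally with all $\ell$. Along this ray $F$ is a power series in $e^{-2\pi t}$, whose constant term is the value of $F$ at $\mathfrak p$.

\subsection{A criterion for generation}
\begin{proposition}\label{prop:criterion}
Let $\phi_0,\dots,\phi_n$ be modular forms for $\Gamma$ of positive weights $k_0,\dots,k_n$, and put $\Phi=(\phi_0,\dots,\phi_n)\colon\cA\to\C^{n+1}$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item if $Z,Z'$ are general and $\Phi(Z)=\Phi(Z')$, then $Z'\in\Gamma Z$;
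\item there is a constant $\delta>0$ such that $Z\cdot\overline Z\ge\delta$ whenever $\Phi(Z)$ is sufficiently close to $0$.
\end{enumerate}
Then $\phi_0,\dots,\phi_n$ freely generate $M(\Gamma)$.
\end{proposition}
\begin{proof}
Suppose that the $\phi_j$ have a common zero on $\operatorname{Proj}M(\Gamma)$, and take a path $Z(t)$ for it as in (B2). Choose $\varepsilon>0$ with $\varepsilon k_j<2\pi$ for all $j$, and put $Z_t=e^{-\varepsilon t}Z(t)$. As $t\to\infty$,
\[
\phi_j(Z_t)=e^{\varepsilon k_jt}\phi_j(Z(t))\to0,\qquad
Z_t\cdot\overline{Z_t}=e^{-2\varepsilon t}\,Z(t)\cdot\overline{Z(t)}\to0.
\]
This contradicts (b). So there is no common zero. By the Nullstellensatz and the graded Nakayama lemma, $M(\Gamma)$ is a finite module over $\C[\phi_0,\dots,\phi_n]$. Since $M(\Gamma)$ has dimension $n+1$, the $\phi_j$ are algebraically independent and define a finite surjection
\[
\psi\colon\operatorname{Spec}M(\Gamma)\longrightarrow\C^{n+1}.
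\]

By (B1), every closed point of $\operatorname{Spec}M(\Gamma)$ is evaluation at some $Z\in\cA$, except for the vertex and the cone over the boundary, which has dimension at most two. The points of $\cA$ that are not general lie on countably many hypersurfaces. Hence, over the complement of a set of measure zero in $\C^{n+1}$, the fibers of $\psi$ consist of evaluations at general points. By (a), each of these fibers is a single point. Thus $\psi$ has degree one. Since a polynomial ring is integrally closed, $M(\Gamma)=\C[\phi_0,\dots,\phi_n]$.
\end{proof}

\section{The \texorpdfstring{$D_8$}{D8}- and \texorpdfstring{$A_7$}{A7}-families of K3 surfaces}
\subsection{The coefficients as modular forms}
Return to the two cases of Theorem~\ref{thm:main}. For any $Z\in\cA$, choose a model. Apply Proposition~\ref{prop:normal} to its two-form, its distinguished fiber and, in case (ii), the section $\tau$ of Lemma~\ref{lem:section}. Let $\Phi(Z)$ be the resulting vector of coefficients of \eqref{eq:D} or \eqref{eq:A}. It has $11$ or $10$ entries, which is $n+1$ in both cases.

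\begin{proposition}\label{prop:modular}
The entries of $\Phi$ are well-defined modular forms for $\Gamma$, and their weights are their subscripts.
\end{proposition}
\begin{proof}
\emph{Invariance.} The group $W$ preserves the summands of $R$ and acts trivially modulo $R$. So the isomorphism in (T2) respects the distinguished fiber and $\tau$, and $\Phi(Z)$ does not depend on the model.

By Section~\ref{ssec:lattices}, every $\gamma\in\Gamma$ extends to $\Lambda$, acting on $S$ as the identity or, in case (i) only, as $\iota$. Changing the marking by this extension turns a model of $Z$ into a model of $\gamma Z$ with the same two-form, distinguished fiber and $\tau$. Hence $\Phi(\gamma Z)=\Phi(Z)$.

\emph{Weights.} The rescaling $(u,x,y)\mapsto(\lambda^2u,\lambda^6x,\lambda^9y)$ multiplies $du\wedge dx/y$ by $\lambda^{-1}$, and it multiplies a coefficient with subscript $k$ by $\lambda^k$.

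\emph{Holomorphy.} Fix a model $\cX_0$ of any point $Z_0\in\cA$. In case (ii), change the marking by an element of $W$ so that $\tau$ has class $s+2f+\kappa\in S$. Choose a positive root of $R$ that lies in $D$. It is the class of a sum $E$ of components of the distinguished fiber, and $h^0(E)=1$ because the support of $E$ is negative definite.

By the local Torelli theorem \cite[Chapter~6]{Huy}, $\cX_0$ belongs to a holomorphic family of marked K3 surfaces $\cX_Z$ with two-forms $\omega_Z$ of class $Z$, over a small ball $U\subset\cA$ around $Z_0$. Every class in $S$ comes from a line bundle on the total space. If that bundle has $h^1=h^2=0$ on $\cX_0$, then by Grauert's theorem a basis of its sections extends holomorphically to bases on the nearby fibers. This applies to $f$, to the positive multiples of the nef and big class $s+2f$, and, by Riemann--Roch, to $\sigma$, $\tau$ and $E$. We shrink $U$ as needed.

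It follows that the elliptic pencil and the smooth curves $\sigma$ and $\tau$ deform. So $\cX_Z$ is a model of $Z$, and the deformation of $\tau$ is its section from Lemma~\ref{lem:section}. The Weierstrass coordinates deform too, since they are given by sections of $f$, $2(s+2f)$ and $3(s+2f)$. The Weierstrass equation is the unique linear relation among the usual monomials in $H^0(6(s+2f))$, so it depends holomorphically on $Z$.

The deformation of $E$ lies in the distinguished fiber of $\cX_Z$, because its class is a root of $D$. Its image in $U\times\mathbb P^1$ is therefore the graph of the position of that fiber. This graph is closed and analytic by the proper mapping theorem, so the position is holomorphic in $Z$, and we may move it to $u=\infty$.

Now pass to the short form, and rescale by a holomorphic unit on $U$ so that $\omega_Z=du\wedge d\xi/y$. The steps in Proposition~\ref{prop:normal}(a) are rational operations that divide only by powers of $\alpha\ne0$. The polynomials $x_0,y_0$ in part (b) are the restrictions of $x,y$ to the holomorphic family of sections $\tau$. Hence $\Phi$ is holomorphic on $U$.
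\end{proof}

\subsection{Generation}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Propositions~\ref{prop:unique} and~\ref{prop:modular}, it remains to check the two hypotheses of Proposition~\ref{prop:criterion}.

(a) Let $Z,Z'$ be general with $\Phi(Z)=\Phi(Z')$. Their models have the same equation. So they are related by an isomorphism that respects the fibrations, the zero sections, the two-forms and, in case (ii), the sections $\tau=(0,h)$. It induces an isometry $\gamma$ of $\Lambda$ that fixes $f,s$ and satisfies $\gamma Z=Z'$. Since $S=\Lambda\cap Z^\perp=\Lambda\cap Z'^\perp$, the isometry $\gamma$ preserves $S$, $T$, $K$ and $D$. It takes a point of $\cA$ to a point of $\cA$, so $\gamma|_T\in\Op(T)$. This settles case (i).

In case (ii) we also have $\gamma\kappa\equiv\kappa\pmod D$. Projecting away from $D$ shows that $\gamma$ fixes $v=e_9+\dots+e_{16}$. The unimodular lattice $D_{16}^+$ is generated by $K$ and the vectors $e_1+e_j$ with $j\ge9$. Its projection to $K\otimes\Q$, which is $K^\vee$, is therefore generated by $K$ and $e_1+v/8$. Now $\gamma e_1$ is a vector of norm one in $D^\vee$, so $\gamma e_1=\pm e_i\equiv e_1\pmod D$. Thus $\gamma$ acts trivially on $K^\vee/K\cong T^\vee/T$, and $\gamma|_T\in\Ot(T)$.

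(b) Write the equation as $y^2=P(u,x)$, and let $d\mu$ be Lebesgue measure on $\C^2$. The surface is birationally a double cover of the $(u,x)$-plane, so
\[
Z\cdot\overline Z=\int_{\cX}\omega\wedge\overline\omega=8\int_{\C^2}\frac{d\mu}{|P(u,x)|}.
\]
If $\Phi(Z)$ is close to $0$, then $P$ is close to $x^3+u^3x^2$, and $|P|\le3$ on the bidisc $|u|,|x|\le1$. Integrating over this bidisc alone gives $Z\cdot\overline Z\ge8\pi^2/3$.
\end{proof}

\subsection{The discriminant kernel for \texorpdfstring{$D_8$}{D8}}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:kernel}}]
By \eqref{eq:disc}, $H_8(Z)\ne0$ exactly when the distinguished fiber has type $I_4^*$, that is, when $D$ is itself a summand of $R$. This holds for all general $Z$. Where it holds, Tate's algorithm applied to \eqref{eq:tate} shows that $x/u=\hat x/t^3$ is constant on each of the two far components, and that its values there are the two roots of $z^2+H_8$.

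Label each far component by the class of its fundamental weight in $D^\vee/D$. The labels are the two spinor classes. They do not depend on the model, because $W$ acts trivially on $D^\vee/D$. Let $G_4(Z)$ be the value of $x/u$ on the component labeled by $(\frac12,\dots,\frac12)$. The eight components spanning $D$ have classes in $S$, so they deform in the family used in Proposition~\ref{prop:modular}. Hence $G_4$ is holomorphic where $H_8\ne0$. Since $G_4^2=-H_8$, it extends to $\cA$ by Riemann's extension theorem. It has weight $6-2=4$. It is invariant under $\Ot(T)$, whose elements extend by the identity on $S$.

Replace $H_8$ by $G_4$ in $\Phi$. Hypothesis (b) of Proposition~\ref{prop:criterion} still holds. In the verification of (a), the isomorphism now also respects the labels of the far components. So $\gamma$ acts trivially on $D^\vee/D\cong T^\vee/T$, and $\gamma|_T\in\Ot(T)$. Proposition~\ref{prop:criterion} completes the proof.
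\end{proof}

\end{document}
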